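\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tensor products and Schoenberg transforms of hypermetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schoenberg (1938) showed that the distances of negative type are stable under the transform $d\mapsto 1-e^{-\lambda d}$, and Assouad proved the same for the $\ell_1$-distances. Both classes are also stable under tensor products. We show that both properties fail for the hypermetric distances, which lie between the two. For tensor products the failure is described exactly: a finite space has a hypermetric tensor product with every hypermetric space if and only if it embeds isometrically in $\ell_1$. For transforms we prove that a function which preserves hypermetricity and is twice differentiable at $0$ must be linear. As an application, the inequalities of Shepp and Matheron for covariances of binary random fields are not inherited by Schur products.
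\end{abstract}

MSC: Primary 51K05, Secondary 11H06, 46B85, 43A35

{\bf Keywords}: Hypermetric Space; Metric Transform; Cut Cone; Voronoi Cell

\section{Introduction}

The description of classes of metric spaces by quadratic inequalities goes back to the 1930s, and it is now used in Banach space theory, combinatorial optimization, the geometry of numbers and the theory of random sets. We refer to the monograph of Deza and Laurent \cite{DL}. Schoenberg \cite{S1} proved that a distance $d$ on a finite set $X$ is the square of a Euclidean distance if and only if it is of \emph{negative type}, which means that
\begin{equation}\label{eq:basic}
\sum_{x,y\in X} b_xb_y\,d(x,y)\le 0
\end{equation}
for all real $b_x$ with sum $0$. Deza \cite{De} and Kelly \cite{K} considered the stronger requirement that \eqref{eq:basic} holds for all \emph{integers} $b_x$ with sum $1$. Such a distance is called \emph{hypermetric}, and one has
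\begin{equation}\label{eq:chain}
\ell_1\mbox{-embeddable}\;\Longrightarrow\;\mbox{hypermetric}\;\Longrightarrow\;\mbox{negative type}.
\end{equation}
The first implication can be reversed for at most six points, but not for seven, see \cite{AM}, \cite{A1} and \cite{Av}. Assouad \cite{A3} identified the hypermetric distances with the squared Euclidean distances between vertices of Delaunay polytopes of lattices.

The two outer classes in \eqref{eq:chain} have a multiplicative structure. After the choice of a base point a distance is encoded by a covariance kernel, and both classes are closed under the tensor product of covariances. For negative type this is Schur's product theorem, and for $\ell_1$ it is due to Assouad \cite{A2}. Both classes are also preserved by the \emph{Schoenberg transform}
$$
d\longmapsto 1-e^{-\lambda d},\qquad \lambda>0,
$$
and hence by all Bernstein functions vanishing at $0$. Accounts are given in \cite[Sections 4.4 and 6]{DL0} and \cite[Chapters 7 and 9]{DL}. To our knowledge it has remained open whether the class in the middle of \eqref{eq:chain} has either property.

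We answer both questions in the negative. Theorem~\ref{thm:main} states that for a finite space $Y$
$$
X\otimes Y\mbox{ is hypermetric for all hypermetric }X
\iff Y\mbox{ is $\ell_1$-embeddable}.
$$
Thus the hypermetric inequalities do characterize $\ell_1$, provided that they are imposed on tensor products. The proof exhibits every linear inequality valid for $\ell_1$-distances as a single hypermetric inequality on a tensor product.

Theorem~\ref{thm:main2} states that there is an absolute constant $\eta>0$ such that a function $F$ which preserves hypermetricity and satisfies
$$
F(t)=at+o(t^{2-\eta}),\qquad t\to 0^+,
$$
is linear on all of $[0,\infty[$. This excludes the Schoenberg transform together with every other nonlinear smooth function. Some condition at the origin is needed, because $\sqrt t$ preserves hypermetricity. We do not determine all the singular preservers, and in particular we leave the powers $t^\alpha$ with $1/2<\alpha<1$ undecided.

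We now indicate what is taken from earlier work. The correspondence between hypermetrics and quadratic polynomials which are nonnegative on a lattice is that of Assouad \cite{A3} and Erdahl \cite{E}, see also \cite{DGL}. In this correspondence the zeros of the polynomial have to generate the lattice. The polynomials which we need do not in general have this property, and the obstacle is removed by Lemma~\ref{thm:real}, on which both theorems rest.

For the second theorem we modify a construction of Steinberg, reported in \cite[Chapter II, Theorem 9.6]{MH} and discussed in \cite{CN}. He used the identity tensor to show that the minimum of a tensor product of lattices can be smaller than the product of the minima. Our question concerns Voronoi cells instead of minima, and the identity tensor has to be stretched in one direction, see Lemma~\ref{thm:vor}.

The paper is organized as follows. Notation and the known results which we use are collected in Section 2. The main theorems are stated in Section 3 and proved in Section 4. Section 5 treats the biotope transform, and Section 6 contains the application to binary random fields.

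\section{Background}

All spaces are finite. By a \emph{distance} on $X$ we mean a symmetric function $d:X\times X\to\R$ which vanishes on the diagonal. For a kernel $k$ on $X$ and $\beta,\gamma\in\R^X$ we write
$$
k(\beta,\gamma)=\sum_{x,y\in X}\beta_x\gamma_y\,k(x,y),\qquad s(\beta)=\sum_{x\in X}\beta_x,
$$
and $\delta_x$ is the unit vector at $x$. Functions of a kernel, such as $d^2$ and $e^{-d}$, are taken entrywise. Thus $d$ is hypermetric if $d(b,b)\le0$ for all $b\in\Z^X$ with $s(b)=1$. The vectors $2\delta_x-\delta_y$ and $\delta_x+\delta_y-\delta_z$ show that such a $d$ is nonnegative and satisfies the triangle inequality.

The \emph{direct sum} $X\oplus Y$ is the set $X\times Y$ with the distance
$$
d_X(x,x')+d_Y(y,y').
$$
Its quadratic form at $b$ is the sum of the forms of $d_X$ and $d_Y$ at the two marginals of $b$. A direct sum of hypermetric spaces is therefore hypermetric.

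A space with a base point $o$ is called \emph{pointed}. Its \emph{covariance} $p$ and the associated linear form $\ell$ are
$$
p(x,y)=\tfrac12\left(d(o,x)+d(o,y)-d(x,y)\right),\qquad \ell(\beta)=\sum_{x\in X}\beta_x\,p(x,x).
$$
We have $p(o,\cdot)=0$ and
\begin{equation}\label{eq:dp}
d(x,y)=p(x,x)+p(y,y)-2p(x,y).
\end{equation}
Consequently
\begin{equation}\label{eq:zero}
d(\beta,\gamma)=-2p(\beta,\gamma),\quad d(\delta_o,\beta)=\ell(\beta)\qquad\mbox{if } s(\beta)=s(\gamma)=0,
\end{equation}
while $d(b,b)=2\ell(b)-2p(b,b)$ if $s(b)=1$. Neither $\ell(b)$ nor $p(b,b)$ depends on $b_o$, so $d$ is hypermetric if and only if
\begin{equation}\label{eq:hyp}
p(\beta,\beta)-\ell(\beta)\ge 0\qquad\mbox{for all }\beta\in\Z^X.
\end{equation}
The space is $\ell_1$-embeddable if and only if
\begin{equation}\label{eq:cor}
p(x,y)=\sum_{S\subseteq X\setminus\{o\}}\lambda_S\,1_S(x)1_S(y)\qquad\mbox{with all }\lambda_S\ge0,
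\end{equation}
see \cite[Chapters 4 and 5]{DL}.

Let $X$ and $Y$ be pointed spaces with covariances $p,q$ and linear forms $\ell_X,\ell_Y$. Their \emph{tensor product} $X\otimes Y$ is the set $X\times Y$, with base point $(o,o)$ and with the distance which \eqref{eq:dp} associates with the covariance
$$
(p\otimes q)\left((x,y),(x',y')\right)=p(x,x')\,q(y,y').
$$
Its linear form satisfies $\ell_{X\otimes Y}(\beta\otimes\gamma)=\ell_X(\beta)\ell_Y(\gamma)$.

Let $L$ be a lattice of full rank in a Euclidean space $V\ne\{0\}$. We call $a\in V$ \emph{admissible} for $L$ if
$$
\ip{a}{x}\le |x|^2\qquad\mbox{for all }x\in L,
$$
that is, if $a/2$ belongs to the Voronoi cell of $L$. The dual lattice is denoted $L^*$. A tensor product of Euclidean spaces carries the inner product given by $\ip{x\otimes y}{x'\otimes y'}=\ip{x}{x'}\ip{y}{y'}$.

We shall use two classical theorems. The first is from \cite{Si}.

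\begin{thm}[Siegel 1945]\label{thm:siegel}
Let $n\ge2$. The space of lattices of covolume $1$ in $\R^n$ carries a unique $SL_n(\R)$-invariant probability measure. With respect to this measure, the expected number of nonzero lattice points in a ball centred at $0$ equals the volume of the ball.
\end{thm}

For the second, see \cite[Chapter 4]{BCR}. We put $\Delta_hF(t)=F(t+h)-F(t)$.

\begin{thm}\label{thm:bern}
Let $F:[0,\infty[\,\to\R$ be continuous with $F(0)=0$, and suppose that
\begin{equation}\label{eq:alt}
(-1)^{k}\Delta_{h_1}\cdots\Delta_{h_k}F(t)\le0
\end{equation}
for all $k\ge1$, $t\ge0$ and $h_1,\ldots,h_k>0$. Then
\begin{equation}\label{eq:bern}
F(t)=\alpha t+\int_0^\infty(1-e^{-\lambda t})\,{\rm d}\nu(\lambda),
\end{equation}
where $\alpha\ge0$ and $\nu$ is a positive measure on $]0,\infty[$ which integrates $\min(1,\lambda)$.
\end{thm}

\section{Main Results}

We first name the two objects under study.

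\begin{defn}
A pointed space $Y$ is called completely hypermetric if $X\otimes Y$ is hypermetric for every pointed hypermetric space $X$.

The set of functions $F:[0,\infty[\,\to[0,\infty[$ with $F(0)=0$ such that $F(d)$ is hypermetric for every hypermetric $d$ is denoted $\mathcal H$.
\end{defn}

The following is a direct consequence of the results recalled in the introduction.

\begin{prop}\label{thm:elem}
The set $\mathcal H$ is a convex cone. It contains $F(t)=t$ and all functions $G(\sqrt t)$ with $G$ of the form \eqref{eq:bern}.
\end{prop}

Indeed, if $d$ is hypermetric, then $\sqrt d$ is Euclidean and hence $\ell_1$-embeddable, and $G$ preserves $\ell_1$-embeddability.

Our first main theorem settles the question about tensor products.

\begin{thm}\label{thm:main}
Let $Y$ be a pointed space with $n+1$ points, $n\ge1$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $Y$ is $\ell_1$-embeddable.
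\item[{\rm(ii)}] $Y$ is completely hypermetric.
\item[{\rm(iii)}] $X\otimes Y$ is hypermetric for every pointed hypermetric space $X$ with $2n+1$ points.
\end{enumerate}
\end{thm}

Combining this with the facts about six and seven points quoted after \eqref{eq:chain}, we get:

\begin{cor}\label{thm:713}
There exist pointed hypermetric spaces with $13$ and $7$ points whose tensor product is not hypermetric. If one of two pointed hypermetric spaces has at most $6$ points, then their tensor product is hypermetric.
\end{cor}

\begin{rem}
{\rm (i) By Theorem~\ref{thm:main}, complete hypermetricity does not depend on the base point.

(ii) Tensor squares do not preserve hypermetricity either. If $X,Y$ are the spaces of Corollary~\ref{thm:713} and $W=X\oplus Y$ has the base point $(o,o)$, then $W\otimes W$ contains an isometric copy of $X\otimes Y$.}
\end{rem}

For metric transforms the decisive step is a hypermetric inequality which is tight for $d$ and at which $d^2$ has a negative quadratic form. This cannot occur in $\ell_1$, because the Schoenberg transform preserves $\ell_1$-embeddability.

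\begin{prop}\label{thm:ex}
There exist a hypermetric space $(Z,d)$, with $d>0$ off the diagonal, and $b\in\Z^Z$ such that
\begin{equation}\label{eq:ex}
s(b)=1,\qquad d(b,b)=0,\qquad d^2(b,b)<0.
\end{equation}
Moreover, there is a constant $\kappa>0$ such that
\begin{equation}\label{eq:rad}
d(\beta,\beta)\le\kappa\,s(\beta)^2\qquad\mbox{for all }\beta\in\R^Z.
\end{equation}
\end{prop}

Our second main theorem shows that a nonlinear member of $\mathcal H$ must be singular at the origin.

\begin{thm}\label{thm:main2}
There exists $\eta\in\,]0,1[$ with the following property. If $F\in\mathcal H$ and the limit $a=\lim_{t\to0^+}F(t)/t$ exists and is finite, then
$$
\frac{at-F(t)}{t^{2-\eta}}
$$
is nonnegative and nonincreasing on $]0,\infty[$.

In particular, if $F\in\mathcal H$ and $F(t)=at+o(t^{2-\eta})$ for $t\to0^+$, then $F(t)=at$ for all $t\ge0$. This applies whenever $F$ is twice differentiable from the right at $0$.
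\end{thm}

For the Schoenberg transform the hypermetric inequalities read $e^{-\lambda d}(b,b)\ge1$, whereas Schoenberg's theorem only gives $e^{-\lambda d}(b,b)\ge0$. The latter bound turns out to be best possible.

\begin{cor}\label{thm:sch}
Let $\lambda>0$ and $\varepsilon>0$. There exist a hypermetric distance $d$ and an integer vector $b$ with $s(b)=1$ such that
$$
\sum_{x,y}b_xb_y\,e^{-\lambda d(x,y)}<\varepsilon.
$$
In particular the Schoenberg transform does not preserve hypermetricity.
\end{cor}

\section{Proofs}

The first lemma is a well-known fact from Voronoi's theory.

\begin{lemma}\label{thm:gen}
A lattice $L$ is generated by finitely many nonzero vectors $v\in L$ which are admissible for $L$.
\end{lemma}

\begin{proof}
If $v\in L$ is not admissible, then $\ip{v}{x}>|x|^2$ for some $x\in L$. This gives $|x|<|v|$ and $|v-x|^2<|v|^2-|x|^2$, so $v$ is the sum of two shorter lattice vectors. By induction on the length, every lattice vector is a sum of admissible ones. Apply this to the vectors of a basis.
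\end{proof}

The next lemma says that any lattice with any admissible vector can be found inside a hypermetric space.

\begin{lemma}\label{thm:real}
Let $a$ be admissible for the lattice $L\subset V$, and let $v_1,\ldots,v_m$ be nonzero admissible vectors which generate $L$. Then there exist a pointed hypermetric space $(X,d)$ with $2m+1$ points and vectors $\beta^x\in\Z^X$, $x\in L$, such that
\begin{equation}\label{eq:real}
s(\beta^x)=0,\qquad p(\beta^x,\beta^{x'})=\ip{x}{x'},\qquad \ell(\beta^x)=\ip{a}{x}
\end{equation}
for all $x,x'\in L$. The distance $d$ is positive off the diagonal and satisfies an inequality of the form \eqref{eq:rad}.
\end{lemma}

\begin{proof}
Put $a_0=a$ and $a_k=v_k$ for $1\le k\le m$. For $w=(w_0,\ldots,w_m)\in\R^{m+1}$ let $a(w)=\sum_kw_ka_k$, and let
$$
T=\frac12\sum_{k=0}^m|a_k|^2>0.
$$
On $V\times\R^{m+1}$ we consider the quadratic form
$$
\Phi(x,w)=|x|^2-\ip{a(w)}{x}+T|w|^2,
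$$
and we denote the corresponding symmetric bilinear form by $[\cdot,\cdot]$. The Cauchy--Schwarz inequality gives $|a(w)|^2\le2T|w|^2$, hence
\begin{equation}\label{eq:pos}
\Phi(x,w)\ge\left|x-\tfrac12a(w)\right|^2+\tfrac12T|w|^2.
\end{equation}
In particular $\Phi$ is positive definite.

Let $e_0,\ldots,e_m$ be the unit vectors of $\R^{m+1}$, and define
$$
X=\{(0,e_k)\mid 0\le k\le m\}\cup\{(v_k,e_k)\mid 1\le k\le m\},\qquad o=(0,e_0),
$$
with the distance $d(u,u')=\Phi(u-u')$. It is positive for $u\ne u'$. Since $\Phi(u)=T$ for every $u\in X$, we have $d(u,u')=2T-2[u,u']$. Writing $\widehat\beta=\sum_{u\in X}\beta_uu$ we get
\begin{equation}\label{eq:form}
d(\beta,\gamma)=2T\,s(\beta)s(\gamma)-2[\widehat\beta,\widehat\gamma],\qquad \beta,\gamma\in\R^X.
\end{equation}
This proves \eqref{eq:rad} with $\kappa=2T$.

Let $b\in\Z^X$ with $s(b)=1$. Then $\widehat b=(x,w)$, where $x\in L$ and $w$ is an integer vector with sum $1$. By \eqref{eq:form} the inequality $d(b,b)\le0$ is equivalent to $\Phi(x,w)\ge T$. If $w=e_k$ for some $k$, then
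$$
\Phi(x,w)-T=|x|^2-\ip{a_k}{x}\ge0,
$$
because $a_k$ is admissible. Otherwise $|w|^2\ge2$, and \eqref{eq:pos} gives $\Phi(x,w)\ge T$. Therefore $d$ is hypermetric.

For $x\in L$ we choose integers $n_k$ with $x=\sum n_kv_k$ and put
$$
\beta^x=\sum_{k=1}^mn_k\left(\delta_{(v_k,e_k)}-\delta_{(0,e_k)}\right).
$$
Then $s(\beta^x)=0$ and $\widehat{\beta^x}=(x,0)$. From \eqref{eq:zero} and \eqref{eq:form} we obtain
$$
p(\beta^x,\beta^{x'})=[(x,0),(x',0)]=\ip{x}{x'},\qquad
\ell(\beta^x)=-2[(0,e_0),(x,0)]=\ip{a}{x},
$$
which is \eqref{eq:real}.
\end{proof}

We now turn an arbitrary valid inequality for $\ell_1$ into a hypermetric one. Adding a large multiple of $\sum x_i(x_i-1)$, as we do below, is a standard device in $0$--$1$ programming.

\begin{lemma}\label{thm:valid}
Let $C\ne0$ be a real symmetric $n\times n$ matrix with $x^{\top}Cx\ge0$ for all $x\in\{0,1\}^n$, and let $Y=\{o,1,\ldots,n\}$. There exist a pointed hypermetric space $X$ with $2n+1$ points and covariance $p$, and a vector $B\in\Z^{X\times Y}$, such that
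\begin{equation}\label{eq:valid}
(p\otimes q)(B,B)-\ell_{X\otimes Y}(B)=\sum_{i,j=1}^nC_{ij}\,q(i,j)
\end{equation}
for every distance on $Y$, where $q$ denotes its covariance.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote the standard norm of $\R^n$ and the corresponding operator norm, and put $\tau=(n+4)\|C\|$. We equip $\R^n$ with the inner product
$$
\ip{x}{x'}=x^{\top}(C+\tau I)x',
$$
take $L=\Z^n$, and define $a$ by $\ip{a}{x}=\tau\sum_ix_i$.

We claim that $a$ is admissible. For $x\in\Z^n$ we have
$$
\ip{x}{x}-\ip{a}{x}=x^{\top}Cx+\tau g(x),\qquad g(x)=\sum_{i=1}^nx_i(x_i-1).
$$
This is nonnegative on $\{0,1\}^n$ by assumption. For any other $x\in\Z^n$ we have $g(x)\ge2$. The inequality $x_i^2\le1+2x_i(x_i-1)$ then gives
$$
\|x\|^2\le n+2g(x)\le(n+4)g(x),
$$
so that $x^{\top}Cx\ge-\|C\|\,\|x\|^2\ge-\tau g(x)$.

The unit vectors $e_1,\ldots,e_n$ are admissible as well. We have
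$$
\ip{x}{x}-\ip{e_i}{x}=(x-e_i)^{\top}Cx+\tau\left(\|x\|^2-x_i\right),
$$
which vanishes for $x=0$ and $x=e_i$. Any other $x\in\Z^n$ satisfies $x_i\le\|x\|^2/2$ and $\|x-e_i\|\le2\|x\|$, so the right-hand side is at least $(\tau/2-2\|C\|)\|x\|^2\ge0$.

Let $X$ be the space given by Lemma~\ref{thm:real} for the generators $e_1,\ldots,e_n$, and put
$$
B=\sum_{i=1}^n\beta^{e_i}\otimes\delta_i.
$$
By \eqref{eq:real} the left-hand side of \eqref{eq:valid} equals
$$
\sum_{i,j=1}^n\ip{e_i}{e_j}\,q(i,j)-\sum_{i=1}^n\ip{a}{e_i}\,q(i,i).
$$
Here $\ip{e_i}{e_j}$ is the $(i,j)$ entry of $C+\tau I$ and $\ip{a}{e_i}=\tau$, so the terms containing $\tau$ cancel.
\end{proof}

{\it Proof of Theorem~\ref{thm:main}.} Suppose that (i) holds, and write the covariance $q$ of $Y$ in the form \eqref{eq:cor}. Let $X$ be a pointed hypermetric space with covariance $p$. For $B\in\Z^{X\times Y}$ and $S\subseteq Y\setminus\{o\}$ put $\beta_S=\sum_{y\in S}B(\cdot,y)\in\Z^X$. Then
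$$
(p\otimes q)(B,B)-\ell_{X\otimes Y}(B)=\sum_S\lambda_S\left(p(\beta_S,\beta_S)-\ell_X(\beta_S)\right)\ge0,
$$
and (ii) follows from \eqref{eq:hyp}. Clearly (ii) implies (iii).

Suppose finally that (i) fails, and write $Y=\{o,1,\ldots,n\}$. By \eqref{eq:cor} the matrix $[q(i,j)]_{i,j=1}^n$ lies outside the convex cone generated by the matrices $xx^{\top}$, $x\in\{0,1\}^n$. This cone is finitely generated and therefore closed. By separation there is a symmetric matrix $C$ with $x^{\top}Cx\ge0$ on $\{0,1\}^n$ and $\sum C_{ij}q(i,j)<0$. Lemma~\ref{thm:valid} and \eqref{eq:hyp} show that (iii) fails. $\quad\square$

\medskip
For Proposition~\ref{thm:ex} a violation of the hypermetric inequalities on a tensor product is not enough: we need a violation by a factor greater than $2$. The next lemma shows that the factor can be arbitrarily large.

\begin{lemma}\label{thm:vor}
For every $n\ge2$ there exist lattices $L,M\subset\R^n$, a vector $a$ which is admissible for both of them, and a nonzero $z\in L\otimes M$ such that
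$$
\ip{a\otimes a}{z}\ge\frac{\sqrt n}{4\pi e}\,|z|^2.
$$
\end{lemma}

\begin{proof}
Put $\rho=\sqrt{n/(2\pi e)}$. The closed ball of radius $\rho$ has volume
$$
\frac{\pi^{n/2}\rho^n}{\Gamma(n/2+1)}=\frac{(n/(2e))^{n/2}}{\Gamma(n/2+1)}<1.
$$
Nonzero lattice points occur in pairs $\pm x$. By Theorem~\ref{thm:siegel}, a random lattice $L$ of covolume $1$ therefore has a nonzero point in this ball with probability less than $1/2$.

Let $\sigma=\sqrt n$ and $D={\rm diag}(\sigma,1,\ldots,1)$. The distribution of $L^*$ is again invariant, and $\sigma^{-1/n}D\in SL_n(\R)$, so $\sigma^{-1/n}DL^*$ has the same distribution as $L$. We can thus fix $L$ such that neither $L$ nor $\sigma^{-1/n}DL^*$ has a nonzero point in the ball. Since $\sigma\ge1$, the same holds for $M=DL^*$.

Let $a=\rho e_1$. For nonzero $x$ in $L$ or in $M$ we have $\ip{a}{x}\le\rho|x|\le|x|^2$, so $a$ is admissible for both lattices.

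Let $x_1,\ldots,x_n$ be a basis of $L$ with dual basis $x_1^*,\ldots,x_n^*$. The tensor $\sum x_i\otimes x_i^*$ is the same for all bases of $\R^n$, hence
$$
z:=\sum_{i=1}^nx_i\otimes Dx_i^*=\sum_{k=1}^ne_k\otimes De_k.
$$
The first expression shows that $z\in L\otimes M$. The second gives
$$
|z|^2=\sigma^2+n-1<2n,\qquad \ip{a\otimes a}{z}=\rho^2\sigma=\frac{n^{3/2}}{2\pi e},
$$
and the inequality follows.
\end{proof}

{\it Proof of Proposition~\ref{thm:ex}.} We apply Lemma~\ref{thm:vor} with $n=5000$. Since $\sqrt{5000}>70>8\pi e$, we obtain
\begin{equation}\label{eq:two}
\ip{a\otimes a}{z}>2|z|^2,\qquad z=\sum_ix_i\otimes y_i,\quad x_i\in L,\ y_i\in M.
\end{equation}
Lemmas~\ref{thm:gen} and \ref{thm:real}, applied to $(L,a)$ and to $(M,a)$, give pointed hypermetric spaces $X$ and $Y$. Let $\beta_i\in\Z^X$ and $\gamma_i\in\Z^Y$ be the vectors which correspond to $x_i$ and $y_i$ in \eqref{eq:real}.

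Let $Z=X\oplus Y$, with distance $d$. It is hypermetric and positive off the diagonal, and it inherits \eqref{eq:rad} from the two summands. Define
$$
b=\delta_o\otimes\delta_o-\sum_i\beta_i\otimes\gamma_i.
$$
All $\beta_i$ and $\gamma_i$ have sum $0$, so both marginals of $b$ are equal to $\delta_o$. Hence $s(b)=1$, and the kernels $d_X,d_X^2,d_Y,d_Y^2$, regarded as kernels on $Z$, have vanishing quadratic form at $b$. In particular $d(b,b)=0$, and only the mixed term of $d^2$ contributes:
$$
d^2(b,b)=2\sum_{i,j}d_X(\beta_i,\beta_j)\,d_Y(\gamma_i,\gamma_j)-4\sum_id_X(\delta_o,\beta_i)\,d_Y(\delta_o,\gamma_i).
$$
By \eqref{eq:zero} and \eqref{eq:real} this is equal to
$$
8\sum_{i,j}\ip{x_i}{x_j}\ip{y_i}{y_j}-4\sum_i\ip{a}{x_i}\ip{a}{y_i}=8|z|^2-4\ip{a\otimes a}{z},
$$
which is negative by \eqref{eq:two}. $\quad\square$

\medskip
In the rest of the paper $(Z,d)$, $b$ and $\kappa$ are those of Proposition~\ref{thm:ex}, and we put
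$$
c=-d^2(b,b)>0,\qquad \varphi(r)=e^{-rd}(b,b),\quad r\ge0.
$$
The function $\varphi$ is continuous and bounded, and by \eqref{eq:ex}
\begin{equation}\label{eq:phi}
\varphi(r)=1-\tfrac12c\,r^2+O(r^3),\qquad r\to0^+.
\end{equation}

The following lemma only uses that $F$ maps $\ell_1$-distances to distances of negative type. In that form it is known, see \cite{BDK} and \cite{Al}, and we include the short argument.

\begin{lemma}\label{thm:isbern}
If $F\in\mathcal H$ is continuous at $0$, then $F$ has the form \eqref{eq:bern}.
\end{lemma}

\begin{proof}
Let $k\ge1$, $t\ge0$ and $h_1,\ldots,h_k>0$. Let $d'$ be the distance of the direct sum of a space of $N$ points at mutual distance $t$ and of $k$ two-point spaces with distances $h_1,\ldots,h_k$. It is $\ell_1$-embeddable, so $F(d')$ is hypermetric and hence of negative type. The vector
$$
\beta=\frac1N(1,\ldots,1)\otimes(1,-1)\otimes\cdots\otimes(1,-1)
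$$
has sum $0$, and therefore
$$
0\ge F(d')(\beta,\beta)=(-2)^k\left(\frac1N\Delta_{h_1}\cdots\Delta_{h_k}F(0)+\frac{N-1}N\Delta_{h_1}\cdots\Delta_{h_k}F(t)\right).
$$
Letting $N\to\infty$ we get \eqref{eq:alt}. The cases $k=1,2$ give
$$
0\le F(t+h)-F(t)\le F(h),
$$
so $F$ is continuous, and Theorem~\ref{thm:bern} applies.
\end{proof}

{\it Proof of Theorem~\ref{thm:main2}.} For $r\ge0$ let
$$
\chi(r)=r-1+e^{-r},\qquad \omega(r)=2\chi(r)-r\chi'(r)=r-2+(2+r)e^{-r}.
$$
Since $\omega(0)=0$ and $\omega'(r)=1-(1+r)e^{-r}$, the function $\omega$ is positive on $]0,\infty[$, with $\omega(r)\sim r^3/6$ at $0$ and $\omega(r)\sim r$ at infinity. On the other hand, $\varphi-1+c\chi$ is $O(r^3)$ at $0$ by \eqref{eq:phi}, and it is $O(r)$ at infinity. There is consequently a constant $c_1>c$ such that
\begin{equation}\label{eq:dom}
\varphi(r)-1\le c_1\,\omega(r)-c\,\chi(r),\qquad r\ge0.
\end{equation}
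We put $\eta=c/c_1$.

Let $F\in\mathcal H$ have the finite slope $a$ at $0$. By Lemma~\ref{thm:isbern} it has the form \eqref{eq:bern}, and monotone convergence gives $a=\alpha+\int\lambda\,{\rm d}\nu(\lambda)$. Hence
$$
E(t):=at-F(t)=\int_0^\infty\chi(\lambda t)\,{\rm d}\nu(\lambda)\ge0.
$$
As $0\le\chi'\le1$ and $\lambda$ is $\nu$-integrable, we may differentiate under the integral sign, and we find
$$
2E(t)-tE'(t)=\int_0^\infty\omega(\lambda t)\,{\rm d}\nu(\lambda),\qquad t>0.
$$

For $t>0$ the distance $td$ is hypermetric, so $F(td)(b,b)\le0$. Because $s(b)=1$ and $d(b,b)=0$, this says that
$$
\int_0^\infty\left(\varphi(\lambda t)-1\right){\rm d}\nu(\lambda)\ge0.
$$
Together with \eqref{eq:dom} it yields $c_1(2E(t)-tE'(t))-cE(t)\ge0$, that is,
$$
tE'(t)\le(2-\eta)E(t).
$$
Thus $E(t)/t^{2-\eta}$ is nonincreasing. If it tends to $0$ for $t\to0^+$, then it vanishes identically, since it is nonnegative. $\quad\square$

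\medskip
{\it Proof of Corollary~\ref{thm:sch}.} By \eqref{eq:phi} we can choose $r>0$ with $0<\varphi(r)<1$. Let $d_k$ be the distance of the direct sum of $k$ copies of $(Z,(r/\lambda)d)$. It is hypermetric, the integer vector $b^{\otimes k}$ has sum $1$, and
$$
e^{-\lambda d_k}\left(b^{\otimes k},b^{\otimes k}\right)=\varphi(r)^k.
$$
This is smaller than $\varepsilon$ for large $k$. $\quad\square$

\section{The biotope transform}

The \emph{biotope transform}, or Steinhaus transform, of a metric $D$ with respect to a point $*$ is given by
$$
\frac{D(x,y)}{D(*,x)+D(*,y)+D(x,y)},\qquad x\ne y.
$$
It preserves the triangle inequality and $\ell_1$-embeddability, see \cite[Chapter 9]{DL}. It is not a function of $D(x,y)$ alone, so Theorem~\ref{thm:main2} does not cover it, but the same example can be used.

\begin{thm}
The biotope transform does not preserve hypermetricity.
\end{thm}

\begin{proof}
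Let $R\ge\kappa$, and extend $d$ to a distance $D$ on $Z\cup\{*\}$ by putting $D(*,x)=R$ for $x\in Z$. An integer vector with sum $1$ has the form $\beta+(1-m)\delta_*$, where $\beta\in\Z^Z$ and $m=s(\beta)$. The quadratic form of $D$ at this vector is
$$
d(\beta,\beta)-2Rm(m-1).
$$
For $m=0$ and $m=1$ this is at most $0$, because $d$ is of negative type and hypermetric. For all other integers $m$ we have $2m(m-1)\ge m^2$, and \eqref{eq:rad} gives the same conclusion. Hence $D$ is hypermetric.

On $Z$ the biotope transform of $D$ is $d/(2R+d)$. By \eqref{eq:ex} its quadratic form at $b$ equals $c/(4R^2)+O(R^{-3})$, which is positive for large $R$.
\end{proof}

\section{Applications to binary random fields}

Let $\xi_1,\ldots,\xi_N$ be random variables with values $\pm1$. The matrix $K$ with entries ${\rm E}(\xi_i\xi_j)$ is called a \emph{unit covariance}. If $\beta\in\Z^N$ has odd sum, then $\sum\beta_i\xi_i$ is odd, and therefore
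\begin{equation}\label{eq:odd}
K(\beta,\beta)\ge1\qquad\mbox{for all }\beta\in\Z^N\mbox{ with }s(\beta)\mbox{ odd}.
\end{equation}
Inequalities of this kind were considered by Shepp \cite{Sh} and Matheron \cite{M}. They are known not to characterize unit covariances, see \cite{LR}. Let $\mathcal M$ denote the class of real symmetric matrices, of any size, which have unit diagonal and satisfy \eqref{eq:odd}. Applying \eqref{eq:odd} to $2k\beta+\delta_1$ and letting $k\to\infty$, we see that these matrices are positive semidefinite, so their entries lie in $[-1,1]$.

Unit covariances are closed under Schur products, as one sees by multiplying independent fields. They are consequently preserved by every function
\begin{equation}\label{eq:pgf}
f(t)=\sum_{k=0}^\infty f_kt^k,\qquad f_k\ge0,\quad\sum_{k=0}^\infty f_k=1.
\end{equation}
By Schoenberg's theorem \cite{S2} these are exactly the continuous functions which preserve correlation matrices of all sizes. The intermediate class $\mathcal M$ behaves differently.

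\begin{thm}
Let $f$ be given by \eqref{eq:pgf} with $\sum k^2f_k<\infty$. Then $f(K)\in\mathcal M$ for all $K\in\mathcal M$ if and only if $f_k=0$ for all $k\ge2$. In particular there exists $K\in\mathcal M$ whose Schur square does not belong to $\mathcal M$.
\end{thm}

\begin{proof}
In each size the class $\mathcal M$ is convex and contains the matrix with all entries $1$, so the condition is sufficient.

For the converse, let $0<\varepsilon\le8/(9\kappa)$ and consider the matrix $K=1-\varepsilon d$ indexed by $Z$. We have
$$
K(\beta,\beta)=s(\beta)^2-\varepsilon\,d(\beta,\beta).
$$
Let $\beta$ be an integer vector with odd sum. If $s(\beta)=\pm1$, then $K(\beta,\beta)\ge1$ because $d$ is hypermetric. If $|s(\beta)|\ge3$, then \eqref{eq:rad} gives $K(\beta,\beta)\ge s(\beta)^2/9\ge1$. Hence $K\in\mathcal M$.

The function $f$ is twice continuously differentiable on $[-1,1]$. Taylor's formula at $1$ and \eqref{eq:ex} give
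$$
f(K)(b,b)=1-\tfrac12c\,f''(1)\,\varepsilon^2+o(\varepsilon^2),\qquad \varepsilon\to0^+.
$$
If $f_k>0$ for some $k\ge2$, then $f''(1)>0$, and $f(K)$ violates \eqref{eq:odd} for small $\varepsilon$.
\end{proof}

A matrix proposed as the covariance of a binary field can therefore pass all the tests \eqref{eq:odd} and still be rejected by the same tests applied to its Schur square.

\end{document}
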